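\documentclass[11pt,oneside,article]{memoir}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{term}[thm]{Terminology}
\newtheorem{obs}[thm]{Observation}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{recoll}[thm]{Recollection}

\newcommand{\R}{\mathbb{R}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\OT}{\mathring{\mathbb{T}}}
\newcommand{\NT}{\mathsf{N}}
\newcommand{\NF}[1]{[\![#1]\!]}
\newcommand{\st}{\operatorname{st}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cone}{\mathsf{c}}

\title{Classifying manifold diagrams and tame tangles by orbits}
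\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Manifold diagrams are the higher-dimensional analogues of string diagrams, and tame tangles are a related class of embedded manifolds. Dorn and Douglas classified both, up to framed stratified homeomorphism, by finite structures called normalized stratified trusses. Their proof depends on the main theorems of framed combinatorial topology. We give a short proof that starts from the definitions. Its central observation is that the coarsest mesh of a tame stratification is the decomposition of the cube into the orbits of the framed symmetries of the stratification. Two explicit formulas show that meshes are classified by trusses, and a count of cells in small boxes matches the topological local conditions with the combinatorial ones.
\end{abstract}

\renewcommand{\thesection}{I.\arabic{section}}
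\chapter*{Introduction}

A string diagram, as formalized by Joyal and Street \cite{JS}, is a picture in a square whose two directions play different roles. Manifold diagrams, introduced by Dorn and Douglas \cite{DD}, are the corresponding pictures in the open cube $\II^n=(-1,1)^n$. Two of them are regarded as the same if they differ by a \emph{framed} homeomorphism: one whose $i$th component depends only on the first $i$ coordinates and increases with the $i$th. The main theorem of \cite{DD} says that a manifold diagram, and likewise a tame tangle, is determined up to this equivalence by a canonical finite object, and it says which finite objects occur.

The difficulty lies in finding something canonical. A diagram can be cut into cells in many ways, and a priori two such decompositions may intersect wildly. The existing proof relies on a theorem of \cite{FCT} that constructs a common coarsening of any two of them. In this paper we instead obtain the canonical decomposition directly from the symmetry group of the diagram.

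\section{Overview}

A \emph{mesh} is a decomposition of the cube built one coordinate at a time, by cutting the cylinder over each existing cell along the graphs of finitely many continuous functions. Its \emph{truss} records the order of these graphs and how they merge over the boundaries of cells. A stratification is \emph{tame} if some mesh refines it. Manifold diagrams and tame tangles are tame stratifications that satisfy a local condition, and each condition has a combinatorial counterpart for trusses. We prove the following.

\begin{introthm}[Classification of manifold diagrams and tame tangles, {\cite{DD}}]\label{thm:main}
Taking the stratified truss of the coarsest refining mesh gives bijections
\begin{enumerate}
\item from framed stratified homeomorphism classes of manifold $n$-diagrams to combinatorial manifold $n$-diagrams;
\item for $m<n$, from framed stratified homeomorphism classes of tame $m$-tangles in $\II^n$ to $m$-tangle $n$-trusses.
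\end{enumerate}
\end{introthm}

\noindent The two parts appear as Theorems \ref{thm:mdiag} and \ref{thm:tangle}. The existence of a coarsest refining mesh is proved along the way, in the following form (Theorem \ref{thm:orbits}).

\begin{introthm}[Orbits form the coarsest mesh]\label{thm:intro-orbits}
Let $f$ be a tame stratification of $\II^n$, and let $G$ be the group of framed homeomorphisms that preserve each stratum. The orbits of $G$ are the cells of a mesh, and every mesh that refines $f$ refines this one.
\end{introthm}

For example, take a round circle in the square. Its leftmost and rightmost points are fixed by $G$, so the vertical lines through them are invariant. These lines and the circle cut the square into thirteen cells, which are the orbits. The general proof rests on two facts. The symmetries of a mesh act transitively on each of its cells, so $G$ has finitely many orbits. And an increasing homeomorphism of an interval that preserves a finite set fixes it pointwise, so the orbits are graphs and the bands between them.

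The local conditions are then compared by counting. Near a point $z$, the cell of $z$ in the coarsest mesh of a small box consists of exactly those points that look like $z$, because every other point is adjacent to fewer cells. In a chart of the form $\II^k\times(\text{cone})$ this identifies the cell with the axis $\II^k\times 0$, and the required form of the truss follows.

\section{Related work}

\paragraph{Manifold diagrams and trusses.}
The notions studied here and Theorem \ref{thm:main} are due to Dorn and Douglas. Their proof \cite[\S2.3, \S3.1]{DD} imports from \cite[Chs.~4--5]{FCT} the equivalence of meshes and trusses, the existence of coarsest meshes, and the resulting classification of tame stratifications. It then compares the local conditions using factorizations of truss maps and piecewise linear replacements; the case of tangles is given as a sketch. We assume none of these results. Those that we need are reproved in Chapter \ref{ch:meshes}, as Propositions \ref{prop:exist} and \ref{prop:unique}, Theorem \ref{thm:orbits} and Corollary \ref{cor:class}.

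Heidemann \cite{Hei23,Hei24} has developed a second approach, for triangulable spaces, through an equivalence between $\infty$-categories of meshes and of trusses; it includes a combinatorial description of manifold diagrams. Combinatorial constructions of normal forms are given in \cite{Dorn,HRV}. Our encoding of open trusses by monotone maps is the one used in \cite{Dorn,HRV,Hei23}. To our knowledge, the description of the coarsest mesh by orbits, and the proof built on it, are new.

\paragraph{Cylindrical decompositions and intrinsic stratifications.}
Meshes are topological relatives of cylindrical algebraic decompositions. A semialgebraic set need not have a coarsest decomposition of the latter kind, as Michel, Mathonet and Z\'ena\"idi have shown \cite{MMZ}. Their Proposition 3.4 reads off the top-level graphs of a minimal decomposition from boundary points in the fibers, as does the first step in our proof of Theorem \ref{thm:intro-orbits}. The use of local connectedness to extend graphs over boundaries, and the question of when cylindrical cells are regular, are familiar in that subject \cite{Laz,DLS}; Lemmas \ref{lem:limit} and \ref{lem:link} are easy instances. Grouping points by their germs is the idea behind the intrinsic stratification of King and Sullivan \cite{King}.

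\section{Reader's guide}

Chapter \ref{ch:meshes} classifies tame stratifications. It uses concrete definitions of meshes and trusses, which are checked against those of \cite{DD} in \S\ref{sec:compare}. Chapter \ref{ch:mdiag} treats manifold diagrams and Chapter \ref{ch:tangles} treats tangles. Beyond elementary topology, the only result we quote is a standard fact about regular cell complexes (Recollection \ref{rec:regular}). The variants of Theorem \ref{thm:main} for the closed cube and for bundles are not discussed.

\renewcommand{\thesection}{\thechapter.\arabic{section}}

\chapter{Meshes and trusses}\label{ch:meshes}

We show that every truss comes from a mesh, that this mesh is unique up to framed homeomorphism, and that each tame stratification has a canonical mesh.

\section{Definitions}

\begin{term}[Boxes and framed maps]
A \emph{box} is a product of $n$ nondegenerate intervals, either all open (possibly unbounded) or all compact. We write $\II=(-1,1)$ and $\bI=[-1,1]$. A prime denotes forgetting the last coordinate, so that a box is $X=X'\times J$. A \emph{framed embedding} of a box is a continuous map
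\[
\phi(x)=\bigl(\phi_1(x_1),\ \phi_2(x_1,x_2),\ \dots,\ \phi_n(x_1,\dots,x_n)\bigr)
\]
in which $\phi_i$ is strictly increasing in $x_i$. By monotonicity it is a homeomorphism onto its image. A \emph{framed homeomorphism} is a bijective framed embedding between boxes. A \emph{chart at $z$} is a framed embedding $\phi$ of an open box containing $0$, with $\phi(0)=z$.
\end{term}

\begin{term}[Stratifications]
A \emph{stratification} $f$ of a space is a finite partition into connected \emph{strata}, such that the relation `$\overline s$ meets $t$' generates a partial order. For a continuous map $\phi$, we write $\phi^*f$ for the partition into the connected components of the preimages of strata, and $f|_U$ when $\phi$ is the inclusion of $U$. Note that $(\phi\psi)^*f=\psi^*\phi^*f$. A \emph{framed stratified homeomorphism} is a framed homeomorphism that carries strata onto strata. Posets are topologized so that the closed sets are the upward closed sets.
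\end{term}

\begin{defn}[Meshes]\label{def:mesh}
The point $\R^0$ has one mesh, with one cell. A \textbf{mesh} $M$ on a box $X=X'\times J$ consists of a mesh $M'$ on $X'$ and, for each cell $c$ of $M'$, a finite set $S_c$ of continuous functions from $\overline c$ to the interior of $J$, such that:
\begin{enumerate}
\item[(M1)] distinct members of $S_c$ differ at every point of $c$;
\item[(M2)] if $d\subset\overline c$ is a cell and $s\in S_c$, then $s_d:=s|_{\overline d}$ belongs to $S_d$.
\end{enumerate}
The \emph{cells} of $M$ over $c$ are the graphs of the functions $s|_c$, called \emph{sections}, and the $|S_c|+1$ \emph{bands} into which these cut $c\times J$.
\end{defn}

We identify a section with its function. Write $x^-$ and $x^+$ for the lower and upper bounding functions of a cell $x$ over $c$. Thus $x^\pm=x$ for a section, and a missing bound of a band is read as $\pm\infty$. Then
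\begin{equation}\label{eq:closure}
\overline x=\{(b,t)\in\overline c\times J \;:\; x^-(b)\le t\le x^+(b)\}.
\end{equation}
By induction, cells are connected and the closure of a cell is a union of cells. We order the cells by setting $x\le y$ if $y\subset\overline x$. The \emph{star} $\st(y)=\bigcup_{x\le y}x$ is open.

\begin{defn}[Open trusses]
There is one $0$-truss, with one element. An (open) \textbf{$n$-truss} $T$ consists of an $(n-1)$-truss $T'$, a finite linearly ordered set $S_c$ for each element $c$ of $T'$, and weakly increasing maps $S_c\to S_d$, $s\mapsto s_d$, for $c\le d$, which form a functor. The \emph{elements} of $T$ over $c$ are the members of $S_c$, called \emph{singular}, and the $|S_c|+1$ \emph{gaps} before, between and after them. They carry the evident linear order $\preceq$. For $x$ over $c$ and $y$ over $d$, and with $x^\pm$ as above, we set
\begin{equation}\label{eq:order}
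x\le y \quad\Longleftrightarrow\quad c\le d \ \text{ and }\ (x^-)_d\preceq y\preceq (x^+)_d .
\end{equation}
The \emph{dimension} of $x$ is the number of gaps among $x,x',x'',\dots$. A \textbf{cone truss} is a truss with a greatest element $\top$ of dimension $0$.
\end{defn}

A mesh has a truss whose elements are its cells, and by \eqref{eq:closure} the two orders agree. An isomorphism between trusses is unique if it exists, so we treat it as an equality.

A stratification of the poset of elements of $T$ makes $T$ a \emph{stratified truss} $(T,g)$. If $M$ has truss $T$, then a union of cells is connected exactly when the corresponding subposet is, and closures correspond. So the stratifications $g$ of $T$ correspond to the stratifications $f$ of $X$ that are \emph{refined} by $M$, meaning that their strata are unions of cells. We call $(T,g)$ the stratified truss of $(M,f)$.

\begin{defn}[Tame stratifications]
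A stratification of an open box is \textbf{tame} if it is refined by a mesh.
\end{defn}

\begin{defn}[Coarsenings]
A \textbf{coarsening} $F:T\to R$ of trusses is an order-preserving map that covers a coarsening $F':T'\to R'$ and, on each fiber, is surjective, weakly preserves $\preceq$, and takes gaps to gaps. For stratified trusses, the strata of $T$ must be the preimages of those of $R$. A stratified truss is \textbf{normalized} if all its coarsenings are isomorphisms.
\end{defn}

\begin{lem}[Coarsenings are geometric]\label{lem:coarsen}
If a mesh $M$ refines a mesh $N$, then inclusion of cells is a coarsening of their trusses. Every coarsening of the truss of $M$ arises in this way.
\end{lem}

\begin{proof}
The first claim is immediate. For the second, let $F:T\to R$ be a coarsening, and assume inductively that $F'$ comes from a mesh $N'$. Let $u$ be a singular element of $R$ over $e$. For each cell $c\subset\overline e$ of $M'$, exactly one element $u^c$ over $c$ maps to $u_{F'c}$, and it is a section: indeed gaps go to gaps, and any two sections are separated by a gap. For $c\le d$ we have $u_{F'c}\le F((u^c)_d)$, which by \eqref{eq:order} forces $(u^c)_d=u^d$. Hence the functions $u^c$, defined on the finitely many closed sets $\overline c$, glue to a continuous function on $\overline e$. As $u$ varies these functions satisfy (M1) and (M2), and so define a mesh with truss $R$. Since $F$ preserves $\preceq$, each cell $x$ lies in $F(x)$.
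\end{proof}

\section{Small boxes}

For an element $x$ of a truss $T$, let $T^{\le x}$ consist of the elements $y\le x$, with the structure inherited from $T$. If $g$ stratifies $T$, write $g^{\le x}$ for its restriction.

\begin{lem}[Small boxes]\label{lem:box}
Let $M$ be a mesh on an open box, with truss $T$, and let $\phi$ be a chart at a point $z$ of a cell $x$. Every neighborhood of $0$ contains a box $B=\prod_i[-\epsilon_i,\epsilon_i]$ with the following property: $\phi(B)$ meets exactly the cells $y\le x$, and their preimages form meshes on $B$ and on its interior, both with truss $T^{\le x}$. One box can be chosen to serve finitely many pairs $(M,\phi)$.
\end{lem}

We call such a box \emph{small} for $(M,\phi)$. Taking $\phi$ to be a translation gives small boxes \emph{around $z$}.

\begin{proof}
We induct on $n$. The choices below can be made for finitely many pairs at once. Write $z=(z',z_n)$, and consider the functions $s\in S_c$ with $c\le x'$, all of which are defined at $z'$. Put $I_b=[\phi_n(b,-\epsilon),\phi_n(b,\epsilon)]$, where $\epsilon$ is so small that $I_0$ contains no value $s(z')$ other than $z_n$. For $b$ in some neighborhood of $0$, continuity gives the following: whenever $s(\phi'(b))$ is defined, it lies below $I_b$, in the interior of $I_b$, or above $I_b$, according as $s(z')$ is less than, equal to, or greater than $z_n$. Choose $B'$ in this neighborhood and small for $(M',\phi')$, and put $B=B'\times[-\epsilon,\epsilon]$.

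The functions with $s(z')=z_n$ pull back along $\phi$ to continuous functions with values in $(-\epsilon,\epsilon)$, and these inherit (M1) and (M2). All other sections miss $\phi(B)$. So a cell $y$ over $c\le x'$ meets $\phi(B)$ exactly when $y^-(z')\le z_n\le y^+(z')$, which by \eqref{eq:closure} means $y\le x$. The preimages of these cells are the sections and bands of the pulled back functions.
\end{proof}

\begin{lem}[Extension to the closure]\label{lem:limit}
Let $c$ be a cell of a mesh on an open box. A continuous function $s:c\to\bI$ that has finitely many cluster values at each point of $\overline c$ extends continuously to $\overline c$.
\end{lem}

\begin{proof}
Take nested small boxes $B_i$ shrinking to $b\in\overline c$. Each $c\cap B_i$ is a cell of a mesh, and so is connected. The cluster set $\bigcap_i\overline{s(c\cap B_i)}$ is therefore a nonempty interval, and hence a point. Thus the closure of the graph of $s$ is the graph of a function $\overline c\to\bI$, which is continuous because $\bI$ is compact.
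\end{proof}

\section{Combinatorialization of meshes}

For a cell $x$ of a mesh, let $w_x$ be the distance to the complement of $\st(x)$, or the constant $1$ if that complement is empty. This is a continuous function that is positive exactly on $\st(x)$. Call a mesh on $\R^n$ \emph{radial} if its truss is a cone truss and its cells are invariant under multiplication by positive scalars. Its greatest cell is then $\{0\}$.

\begin{prop}[Existence]\label{prop:exist}
Every $n$-truss is the truss of a mesh on $\R^n$. Every cone truss is the truss of a radial mesh.
\end{prop}

\begin{proof}
Realize $T'$ by induction. Let $\rk(s)$ be the number of singular elements that precede $s$ in its fiber. Represent $s\in S_c$ by the function
\[
\sum_{e\ge c}\rk(s_e)\,w_e \qquad\text{on }\overline c .
\]
Each term is weakly increasing in $s$, and on $c$ the term $e=c$ is strictly increasing. This gives (M1). On $\overline d$ only the terms with $e\ge d$ survive, which gives (M2).

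If $T$ is a cone truss then so is $T'$, and we take the mesh for $T'$ to be radial. The functions $w_e$ with $e\ne\top'$ are then homogeneous of degree one. The term $e=\top'$ vanishes, since $S_{\top'}=\{\top\}$. So the new cells are again invariant under scaling.
\end{proof}

\begin{prop}[Uniqueness]\label{prop:unique}
Let $M$ and $N$ be meshes with the same truss, on boxes that are both open or both compact. Some framed homeomorphism carries each cell of $M$ onto the corresponding cell of $N$. In the open case it can be chosen to take a given point $z$ to any given point $y$ of the corresponding cell.
\end{prop}

\begin{proof}
We may assume that both boxes are $\II^n$, or both are $\bI^n$. By induction we may also assume that $M'=N'$ and, in the open case, that $z'=y'$. Define
\[
H_M(b,t)=\sum_{r}\; w_{r'}(b)\;\frac{\int_{-1}^{t}w_r(b,u)\,du}{\int_{-1}^{1}w_r(b,u)\,du},
\]
where $r$ runs over the bands of $M$, and a term is read as zero if $w_{r'}(b)=0$.

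By \eqref{eq:order}, over each cell $c\le r'$ the star of $r$ consists of exactly one band $r^c$. So the fraction is defined and continuous for $b\in\st(r')$. Over $c$ it equals $0$ below $r^c$, increases strictly across $r^c$, and equals $1$ above $r^c$. As the fractions are bounded, $H_M$ is continuous. For $b\in c$, the terms with $r'=c$ make $H_M(b,t)$ strictly increasing in $t$, and it runs from $0$ to $\sum_r w_{r'}(b)$. Its value on a section $s$ over $c$ is
\[
\sum_{r\,:\ r'\ge c,\ r^c\prec s} w_{r'}(b),
\]
which depends only on $M'$ and the truss. Thus $(b,t)\mapsto(b,H_M(b,t))$ and $(b,t)\mapsto(b,H_N(b,t))$ are framed embeddings with the same image, and they take corresponding sections to the same place. The first followed by the inverse of the second is the required homeomorphism.

In the open case, this map takes $z$ to a point $(y',t_0)$ in the cell of $y$. If that cell is a section, we are done. Otherwise, since the union of the sections of $N$ is closed, it misses some $V\times I$, where $V$ is a neighborhood of $y'$ and $I\subset\II$ is a compact interval with $t_0$ and $y_n$ in its interior. Choose an increasing homeomorphism $\eta$ of $\II$, supported in $I$, with $\eta(t_0)=y_n$. Choose a continuous $\beta:\II^{n-1}\to[0,1]$, supported in $V$, with $\beta(y')=1$. Now compose with
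$(b,t)\mapsto\bigl(b,(1-\beta(b))t+\beta(b)\eta(t)\bigr)$, which fixes every section.
\end{proof}

\section{Combinatorialization of tame stratifications}

\begin{thm}[Orbits form the coarsest mesh]\label{thm:orbits}
Let $f$ be a tame stratification of an open box, and let $G$ be the group of framed homeomorphisms that preserve each stratum. The orbits of $G$ are the cells of a mesh $M^f$. It refines $f$, and every mesh that refines $f$ refines $M^f$.
\end{thm}

\begin{proof}
We may take the box to be $\II^n$. Every orbit lies in a stratum. If $M$ refines $f$, then by Proposition \ref{prop:unique}, with $N=M$, every cell of $M$ lies in an orbit. So it suffices to prove the following by induction on $n$.
\begin{quote}
\emph{If $G$ is any group of framed homeomorphisms of $\II^n$, and each cell of some mesh $M$ lies in a single orbit, then the orbits form a mesh.}
\end{quote}
The group acts on $\II^{n-1}$ and the hypothesis passes to $M'$, so the orbits in $\II^{n-1}$ form a mesh. Let $c$ be one of them.

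\emph{Step 1: the orbits over $c$ are graphs and bands.} For $b\in c$, let $E_b\subset\II$ be the set of points at which the function $t\mapsto G\cdot(b,t)$ is not locally constant. It is finite, because its points lie on sections of $M$. Each $\gamma\in G$ maps $E_b$ onto $E_{\gamma'(b)}$, preserving the order. Hence $E_b=\{s_1(b)<\dots<s_k(b)\}$ with $k$ independent of $b$, and the graphs of the $s_j$ and the bands they cut out are all $G$-invariant. Each of these sets meets a fiber within a single orbit, and $G$ is transitive on $c$. So they are the orbits over $c$.

\emph{Step 2: each $s=s_j$ is continuous.} The graph of $s$ is a union of cells of $M$, which must be sections. So on each cell $e\subset c$ of $M'$, the function $s$ agrees with a member of $S_e$. A cell $e$ that is minimal among those contained in $c$ is open in $c$. Thus $s$ is continuous at some point of $c$, and by transitivity at every point.

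\emph{Step 3: condition} (M2). The cluster values of $s$ at $b\in\overline c$ are among the values at $b$ of the finitely many functions from Step 2. By Lemma \ref{lem:limit}, $s$ extends continuously to a function $\overline c\to\II$. The graph of the extension is the closure of an orbit, so it is a union of orbits. It contains no band, so over each orbit $d\subset\overline c$ it is one of the graphs from Step 1.
\end{proof}

We write $\NT(f)$ for the stratified truss of $(M^f,f)$.

\begin{cor}[Classification of tame stratifications]\label{cor:class}
Every stratified truss $(T,g)$ has a unique normalized coarsening $\NF{T,g}$. If $(T,g)$ is the stratified truss of $(M,f)$, then $\NF{T,g}=\NT(f)$. The assignment $f\mapsto\NT(f)$ is a bijection from framed stratified homeomorphism classes of tame stratifications of $\II^n$ to normalized stratified $n$-trusses.
\end{cor}

\begin{proof}
By Proposition \ref{prop:exist}, every $(T,g)$ is the stratified truss of some $(M,f)$ on $\II^n$. By Lemma \ref{lem:coarsen}, its coarsenings correspond to the meshes that are refined by $M$ and refine $f$. By Theorem \ref{thm:orbits}, $M^f$ is the only one of these that cannot be coarsened further. This proves the first two claims, and shows that every normalized stratified truss is some $\NT(f)$. A framed stratified homeomorphism carries orbits to orbits, so $\NT(f)$ depends only on the class of $f$. It determines that class by Proposition \ref{prop:unique}.
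\end{proof}

\section{Comparison of definitions}\label{sec:compare}

We check that the notions above are those of \cite[\S\S1.2--1.3]{DD}.

\begin{obs}[Meshes]
In \cite{DD}, a mesh on $\II^n$ is a tower of stratifications in which each projection is locally trivial over each stratum, with fibers stratified by points and open intervals, and is \emph{constructible}. This means that if a stratum $s$ over $c$ has point fibers, and $d\ge c$, then there is exactly one stratum $t\ge s$ over $d$, and it has point fibers. Our meshes have these properties by \eqref{eq:closure}.

Conversely, take such a tower, and assume inductively that its base is a mesh in our sense. By local triviality, the strata over a cell $c$ are graphs of continuous functions $s:c\to\II$ and the bands they cut out. A cluster value of $s$ at $b\in d$ is $-1$, $1$ or $t(b)$. By Lemma \ref{lem:limit}, $s$ extends continuously to $\overline c\to\bI$, and on the connected set $d$ the extension is identically $-1$, $1$ or $t$. So any stratum that meets $\overline s$ is a graph contained in $\overline s$. Since $t$ is joined to $s$ by a chain of such incidences, $t\subset\overline s$. This gives (M2).
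\end{obs}

\begin{obs}[Trusses]
In \cite{DD}, the order between the fibers over $c\le d$ is a \emph{bordism}. This is a relation that is closed under composition with the orders $\le$ of the two fibers, has no crossings with respect to $\preceq$, relates each singular element over $c$ to exactly one singular element, and relates each gap over $d$ to exactly one gap. The relation \eqref{eq:order} is of this kind.

Conversely, a bordism gives a weakly increasing map $s\mapsto s_d$. It relates no singular element over $c$ to a gap over $d$, since both neighboring gaps would then be related to that gap. Having no crossings, it is contained in \eqref{eq:order}. So the two relations agree on pairs of gaps and on pairs of singular elements, and the remaining pairs in \eqref{eq:order} are composites of these with the orders of the fibers. Finally, coarsenings are defined in \cite{DD} as the maps induced by coarsenings of meshes, which agrees with our definition by Lemma \ref{lem:coarsen}.
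\end{obs}

\chapter{Manifold diagrams}\label{ch:mdiag}

We recall the two definitions from \cite[\S\S2.1--2.2]{DD}, and compare them one point at a time.

\section{Topological definition}

\begin{term}[Tame links and tame charts]
A \emph{link} is a stratification $l$ of $\partial\bI^d$. Its \emph{cone} $\cone(l)$ is the stratification of $\II^d$ by $\{0\}$ and the sets $(0,1)\cdot s$, for strata $s$ of $l$. Using $(0,1]$ instead gives the \emph{closed cone} on $\bI^d$. The link is \emph{tame} if its closed cone is refined by a \emph{closed mesh}. This is a tower as in Definition \ref{def:mesh}, except that at each level the constants $\pm1$ are also sections, and the two outer bands are absent. A chart $\phi$ into a tame stratification $f$ is \emph{tame} if it maps the cells of some mesh refining $\phi^*f$ into cells of some mesh refining $f$.
\end{term}

\begin{defn}[Manifold diagrams]
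A \textbf{manifold $n$-diagram} is a tame stratification $f$ of $\II^n$ such that each point has a tame chart $\phi:\II^n\to\II^n$ with $\phi^*f=\II^k\times\cone(l)$, for some $k$ and some tame link $l$ on $\partial\bI^{n-k}$.
\end{defn}

\noindent In \cite{DD} the point may be the image of any point of the \emph{axis} $\II^k\times0$. Reparametrizing $\II^k$ makes it the image of $0$.

\section{Combinatorial definition}

For an $(n-k)$-truss $C$, let $\OT^k\times C$ be the $n$-truss whose first $k$ levels consist of a single gap and whose remaining levels are those of $C$. It has the same poset of elements as $C$. If a mesh $K$ has truss $C$, then $\II^k\times K$ has truss $\OT^k\times C$.

\begin{defn}[Combinatorial manifold diagrams]
A \textbf{combinatorial manifold $n$-diagram} is a normalized stratified $n$-truss $(T,g)$ such that, for each element $x$,
\[
\NF{T^{\le x},g^{\le x}}=\OT^k\times(C,h)
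\]
for some $k$, where $C$ is a cone truss and $\{\top\}$ is a stratum of $h$.
\end{defn}

\section{Equivalence of the definitions}

Let $f$ be a tame stratification, let $M$ be a mesh refining it, with stratified truss $(T,g)$, and let $z$ lie in the cell $x$. We call
\[
\Lambda_f(z)=\NF{T^{\le x},g^{\le x}}
\]
the \emph{local normal form} at $z$.

\begin{lem}[Local normal forms]\label{lem:germ}
Let $\phi$ be a chart at $z$, and let $U$ be the interior of a box that is small for $(M,\phi)$.
\begin{enumerate}
\item[(a)] The stratification $\phi^*f|_U$ is tame, and $\Lambda_f(z)=\NT(\phi^*f|_U)$.
\item[(b)] $\Lambda_f(z)$ does not depend on $M$. More generally, if $\tilde f$ is tame and $\psi$ is a chart at $\tilde z$ with $\psi^*\tilde f=\phi^*f$, then $\Lambda_{\tilde f}(\tilde z)=\Lambda_f(z)$.
\item[(c)] The coarsest mesh $N$ of $\phi^*f|_U$ has a greatest cell $\top$, namely
\[
\top=\{y\in U:\Lambda_f(\phi(y))=\Lambda_f(z)\}.
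\]
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is Lemma \ref{lem:box} together with Corollary \ref{cor:class}. For (b), apply (a) with a box that is small for both pairs. For (c), the point $0$ is in the closure of every cell that $M$ induces on $U$, and hence of every cell of $N$. So its cell $\top$ is greatest. By (b), we may compute $\Lambda_f(\phi(y))$ from $N$. For $y\in\top$ we get the whole stratified truss of $N$, which is $\Lambda_f(z)$. For $y\notin\top$ we get a coarsening of a proper subtruss, which has fewer elements.
\end{proof}

\begin{lem}[From charts to cone trusses]\label{lem:tocone}
Let $\phi:\II^n\to\II^n$ be a chart at $z$ with $\phi^*f=\II^k\times e$, for some stratification $e$ of $\II^{n-k}$. Let $A$ be the axis. Then $\Lambda_f\circ\phi$ is constant on $A$. Suppose that it takes this value nowhere else on the stratum of $\phi^*f$ containing $A$. Then, with $U$ and $\top$ as in Lemma \ref{lem:germ}, we have $\top=A\cap U$, and $\Lambda_f(z)=\OT^k\times(C,h)$ for a cone truss $C$.
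\end{lem}

\begin{proof}
Constancy follows from Lemma \ref{lem:germ}(b), by translating along $A$. The cell $\top$ lies in a single stratum, so Lemma \ref{lem:germ}(c) gives $\top=A\cap U$. Its projection to the first $k$ coordinates is the whole $k$-dimensional box, so each of the first $k$ levels of $N$ is a single band. At each later level, the projection of $\top$ is a section.
\end{proof}

\begin{constr}[Model cones]\label{con:model}
Given a cone $d$-truss $C$, choose a radial mesh $K_C$ with this truss, by Proposition \ref{prop:exist}. After rescaling the coordinates we may assume that $\bI^d$ is a small box around $0$. Then $K_C$ restricts to meshes on $\bI^d$ and $\II^d$ with truss $C$. Going up the levels, add the constants $\pm1$ as sections, and restrict the old sections to the smaller base cells so produced. This gives a closed mesh refining $K_C$ on $\bI^d$. Hence any link whose strata are unions of sets $u\cap\partial\bI^d$, for cells $u$ of $K_C$, is tame.
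\end{constr}

\begin{lem}[From cone trusses to charts]\label{lem:tochart}
Suppose that $\Lambda_f(z)=\OT^k\times(C,h)$ for a cone truss $C$. Then $z$ has tame charts $\phi:\II^n\to\II^n$, with arbitrarily small image, such that $\II^k\times K_C$ refines $\phi^*f$, with stratified truss $\OT^k\times(C,h)$.
\end{lem}

\begin{proof}
Let $M$ refine $f$, and let $U$ be the interior of a small box around $z$. By Lemma \ref{lem:germ}, the coarsest mesh $N$ of $f|_U$ has stratified truss $\OT^k\times(C,h)$, and $z$ lies in its greatest cell. Proposition \ref{prop:unique} gives a framed homeomorphism $\phi:\II^n\to U$ that carries $\II^k\times K_C$ to $N$ and $0$ to $z$. The mesh $\phi^{-1}(M|_U)$ refines $\phi^*f$, and $\phi$ maps its cells into cells of $M$. So $\phi$ is tame.
\end{proof}

\begin{thm}[Classification of manifold diagrams]\label{thm:mdiag}
The assignment $f\mapsto\NT(f)$ is a bijection from framed stratified homeomorphism classes of manifold $n$-diagrams to combinatorial manifold $n$-diagrams.
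\end{thm}

\begin{proof}
By Corollary \ref{cor:class}, it suffices to show that a tame $f$ is a manifold diagram exactly when each $\Lambda_f(z)$ has the form $\OT^k\times(C,h)$, with $C$ a cone truss and $\{\top\}$ a stratum.

Suppose that $z$ has a chart with $\phi^*f=\II^k\times\cone(l)$. The axis is a stratum, so Lemma \ref{lem:tocone} applies. It gives $\Lambda_f(z)=\OT^k\times(C,h)$, and $\top=A\cap U$ is a stratum.

Conversely, suppose that $\Lambda_f(z)$ has this form, and take a chart from Lemma \ref{lem:tochart}. The strata of $h$ other than $\{\top\}$ correspond to connected subsets of $\R^{n-k}\setminus0$ that are invariant under scaling. Their intersections with $\partial\bI^{n-k}$ form a link $l$ with $\phi^*f=\II^k\times\cone(l)$. This link is tame by Construction \ref{con:model}.
\end{proof}

\begin{rmk}[Manifold strata]
One may also require, as a convention in \cite{DD} does, that all strata be manifolds. This changes nothing. The charts show that each stratum of a manifold diagram projects by a local homeomorphism to some initial set of coordinates. So if $\Sigma\subset\R^{n-k}\setminus0$ is one of the invariant sets in the proof above, the projection $\Sigma\to\R^j$ is a local homeomorphism for some $j$. It commutes with scaling, so it omits $0$. The corresponding stratum of $l$ is homeomorphic to the preimage of $S^{j-1}$ in $\Sigma$, and is therefore a manifold.
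\end{rmk}

\chapter{Tame tangles}\label{ch:tangles}

The argument for tangles uses the same two lemmas. There are two further points: the topological definition is inductive, and we must compare two conditions that ask for a link to be a sphere.

\section{Definitions}

We follow \cite[\S3.1]{DD}. Fix $m<n$. A closed subset of a space, or of a poset, determines a partition into its connected components and those of its complement. We call a closed set $W\subset\II^n$ \emph{tame} if this partition is a tame stratification, and we use the same convention for links $L\subset\partial\bI^d$. Put $\mathsf{C}L=\{0\}\cup(0,1)\cdot L$ and $S^{-1}=\emptyset$.

\begin{defn}[Tame tangles]
Let $W\subset\II^n$ be closed and tame. By descending induction on $k=m,\dots,0$, a point $z\in W$ is \textbf{$k$-transversal} if it is not $j$-transversal for any $j>k$, and it has a tame chart $\phi:\II^n\to\II^n$ such that:
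\begin{enumerate}
\item $\phi^{-1}(W)=\II^k\times\mathsf{C}L$ for a tame link $L\subset\partial\bI^{n-k}$ homeomorphic to $S^{m-k-1}$;
\item each point of $W$ in the image of $\phi$, but not in the image of the axis, is $j$-transversal for some $j>k$.
\end{enumerate}
We call $W$ a \textbf{tame $m$-tangle} if it is an $m$-manifold and each of its points is $k$-transversal for some $k$.
\end{defn}

\begin{defn}[Tangle trusses]
A stratified $n$-truss has \textbf{form $k$}, for $0\le k\le m$, if it is $\OT^k\times(C,D)$, where $C$ is a cone truss stratified by a closed subposet $D\ni\top$, and the order complex $|D\setminus\top|$ is homeomorphic to $S^{m-k-1}$. An \textbf{$m$-tangle $n$-truss} is a normalized $n$-truss $(T,g)$, stratified by a closed subposet $Q$, such that for each $x\in Q$ the normal form $\NF{T^{\le x},g^{\le x}}$ has form $k$ for some $k$.
\end{defn}

\noindent Note that $k$ is the dimension of the greatest element, and that $D$ is the stratum containing it. (In \cite{DD} the condition is written for all elements $x$, but it can only hold, and is only used, for $x\in Q$.)

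\section{Cell structures of links}

\begin{recoll}[Regular cell complexes]\label{rec:regular}
Suppose that a compact Hausdorff space is partitioned into finitely many cells, and that the closure of each cell is both a union of cells and a closed ball with that cell as its interior. Then each closed union of cells is homeomorphic to the order complex of its poset of cells. See \cite[Ch.~III, \S1]{LW} or \cite{Bj}.
\end{recoll}

\begin{lem}[Links of model cones]\label{lem:link}
Let $C$ be a cone $d$-truss and $D\ni\top$ a closed subposet. The union of the cells of $K_C$ that belong to $D$ meets $\partial\bI^d$ in a space homeomorphic to $|D\setminus\top|$.
\end{lem}

\begin{proof}
Identify $\partial\bI^d$ with the sphere of rays in $\R^d$. By Recollection \ref{rec:regular}, it suffices to show that for each cell $x\ne\top$ of a radial mesh, the rays in $\overline x$ form a closed ball whose interior consists of the rays in $x$. This is clear for $d\le1$.

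For $d\ge2$, the sphere of rays is $S^{d-2}\times[-\infty,\infty]$ with its two ends collapsed to poles. The two bands over $\top'$ are the poles. If $x'\ne\top'$, then by induction $\overline{x'}$ meets $S^{d-2}$ in a closed ball $\Delta$ with interior $x'\cap S^{d-2}$. By \eqref{eq:closure}, the rays in $\overline x$ form the image of
\[
\{(b,t):b\in\Delta,\ x^-(b)\le t\le x^+(b)\}.
\]
For a section, this is a copy of $\Delta$. For a band with one or two infinite bounds, it is the cone or the suspension of $\Delta$. For a band with finite bounds, identify $\Delta$ with a Euclidean unit ball, and let $Z\subset\partial\Delta$ be the closed set where $x^-=x^+$. The function
\[
\rho(b)=\min\bigl(\{1\}\cup\{1-\langle a,b\rangle:a\in Z\}\bigr)
\]
is continuous, concave and nonnegative on $\Delta$, and vanishes exactly on $Z$. Mapping each vertical segment affinely identifies our set with the convex body $\{(b,t):b\in\Delta,\ |t|\le\rho(b)\}$, since both are the same quotient of $\Delta\times[0,1]$. In every case we have a closed ball with the stated interior.
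\end{proof}

\section{Equivalence of the definitions}

Let $W\subset\II^n$ be closed and tame, with stratification $f$. Say that $z\in W$ has \emph{type $k$} if $\Lambda_f(z)$ has form $k$, and the local normal form at each point of $W$ near $z$ has form $j$ for some $j$.

\begin{prop}[Transversality is combinatorial]\label{prop:transv}
A point $z\in W$ is $k$-transversal if and only if it has type $k$.
\end{prop}

\begin{proof}
We use descending induction on $k$, so assume the statement for all $j>k$.

Suppose that $z$ is $k$-transversal, with chart $\phi$ and link $L$. By induction, the points of $W$ in the chart but off the axis have local normal forms of form $j>k$. The points on the axis all have the local normal form $\Lambda_f(z)$. If this had form $j>k$, then $z$ would have type $j$, and so be $j$-transversal, contrary to the definition. Therefore Lemma \ref{lem:tocone} applies. It shows that the coarsest mesh $N$ of $\phi^*f|_U$ has stratified truss $\Lambda_f(z)=\OT^k\times(C,D)$, where $C$ is a cone truss and $D$ consists of the cells in $\II^k\times\mathsf{C}L$.

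It remains to see that $|D\setminus\top|\cong L$. Take a box $B_1\times B_2\subset\R^k\times\R^{n-k}$ around $0$ that is small for $N$. Since $0\in\top$, the mesh induced on it has truss $\OT^k\times C$. By the compact case of Proposition \ref{prop:unique}, a framed homeomorphism carries it to the mesh $\bI^k\times K_C$ on $\bI^n$. Being framed, this map takes the slice $0\times B_2$ onto a slice $a\times\bI^{n-k}$, and the boundary of the one onto the boundary of the other. By Lemma \ref{lem:link}, it follows that $\mathsf{C}L\cap\partial B_2\cong|D\setminus\top|$. Radial projection identifies $\mathsf{C}L\cap\partial B_2$ with $L$. So $\Lambda_f(z)$ has form $k$, and $z$ has type $k$.

Conversely, suppose that $z$ has type $k$, with $\Lambda_f(z)=\OT^k\times(C,D)$. By induction it is not $j$-transversal for $j>k$. Take a chart $\phi$ from Lemma \ref{lem:tochart}, so small that each point of $W$ in its image has a type. The set $\phi^{-1}(W)$ is a union of cells of $\II^k\times K_C$ that includes the greatest cell. So it is connected, and it is the stratum $D$. Hence $\phi^{-1}(W)=\II^k\times\mathsf{C}L$, where $L$ is tame by Construction \ref{con:model}, and $L\cong S^{m-k-1}$ by Lemma \ref{lem:link}.

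A point off the axis lies in a cell of $\II^k\times K_C$ of dimension greater than $k$. Coarsenings take gaps to gaps, so the greatest element of its local normal form also has dimension greater than $k$. If the point is in $W$, it therefore has type $j>k$, and is $j$-transversal by induction. Thus $z$ is $k$-transversal.
\end{proof}

\begin{thm}[Classification of tame tangles]\label{thm:tangle}
The assignment $f\mapsto\NT(f)$ is a bijection from framed stratified homeomorphism classes of tame $m$-tangles in $\II^n$ to $m$-tangle $n$-trusses.
\end{thm}

\begin{proof}
If $W$ is a tame $m$-tangle, then by Proposition \ref{prop:transv} the truss $\NT(f)$, with the closed subposet of cells in $W$, is a tangle truss.

Conversely, realize a tangle truss $(T,g)$ by a mesh on $\II^n$, and let $W$ be the union of the cells in $Q$. Then $W$ is closed and tame, $\NT(f)=(T,g)$, and each point of $W$ has a type. By Proposition \ref{prop:transv}, each point is $k$-transversal for some $k$. The charts show that $W$ is an $m$-manifold, since $\II^k\times\mathsf{C}L\cong\R^m$ when $L\cong S^{m-k-1}$.

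As $m<n$, the set $W$ is the union of the strata of $f$ that are not open, and likewise for $Q$. So no information is lost in passing to stratifications, and Corollary \ref{cor:class} completes the proof.
\end{proof}

\begin{rmk}[Tameness of charts is automatic]
In Theorem \ref{thm:mdiag} and Proposition \ref{prop:transv}, the passage from topology to combinatorics never uses tameness of charts or links, while the converse produces tame ones. So both definitions are unchanged if only the stratification itself is required to be tame. This is stated without proof in \cite[\S2.1, \S3.1]{DD}.
\end{rmk}

\begin{thebibliography}{MMZ24}

\bibitem[Bj\"o84]{Bj} A.~Bj\"orner. Posets, regular CW complexes and Bruhat order. \emph{European J. Combin.} 5 (1984), 7--16.

\bibitem[DLS20]{DLS} J.~H. Davenport, A.~F. Locatelli and G.~K. Sankaran. Regular cylindrical algebraic decomposition. \emph{J. London Math. Soc.} 101 (2020). arXiv:1803.04029.

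\bibitem[Dor18]{Dorn} C.~Dorn. \emph{Associative $n$-categories}. DPhil thesis, University of Oxford, 2018. arXiv:1812.10586.

\bibitem[DD21]{FCT} C.~Dorn and C.~L. Douglas. \emph{Framed combinatorial topology}. 2021. arXiv:2112.14700.

\bibitem[DD22]{DD} C.~Dorn and C.~L. Douglas. Manifold diagrams and tame tangles. 2022. arXiv:2208.13758.

\bibitem[Hei23]{Hei23} L.~Heidemann. Framed combinatorial topology with labels in $\infty$-categories. 2023. arXiv:2305.06288.

\bibitem[Hei24]{Hei24} L.~Heidemann. \emph{Manifold diagrams for higher categories}. DPhil thesis, University of Oxford, 2024. arXiv:2411.04870.

\bibitem[HRV22]{HRV} L.~Heidemann, D.~Reutter and J.~Vicary. Zigzag normalisation for associative $n$-categories. 2022. arXiv:2205.08952.

\bibitem[JS91]{JS} A.~Joyal and R.~Street. The geometry of tensor calculus, I. \emph{Adv. Math.} 88 (1991), 55--112.

\bibitem[Kin85]{King} H.~C. King. Topological invariance of intersection homology without sheaves. \emph{Topology Appl.} 20 (1985), 149--160.

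\bibitem[Laz10]{Laz} D.~Lazard. CAD and topology of semi-algebraic sets. \emph{Math. Comput. Sci.} 4 (2010), 93--112.

\bibitem[LW69]{LW} A.~T. Lundell and S.~Weingram. \emph{The topology of CW complexes}. Van Nostrand Reinhold, 1969.

\bibitem[MMZ24]{MMZ} L.~Michel, P.~Mathonet and N.~Z\'ena\"idi. On minimal and minimum cylindrical algebraic decompositions. \emph{Proc. ISSAC 2024}. arXiv:2411.13218.

\end{thebibliography}

\end{document}
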